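\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{On positive-definite quadratic forms in any number of variables with the same representations over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaplansky's conjecture describes the pairs of positive-definite ternary quadratic forms that represent the same numbers over $\Z$. We study this question for real forms in any number of variables. Let $D_f$ be the determinant, regarded as a polynomial on the smallest rational linear system of forms that contains $f$. We prove that if $D_f$ is cube-free, then every positive-definite form with the same representations as $f$ has the same number of variables and is equivalent to $f$ over $\Q$. This fails if a cube is allowed. If $D_f$ is square-free, we describe all such forms by a finite covering condition, and if $D_f$ is irreducible, they are all equivalent to $f$ over $\Z$. We then show that in $n\ge 6$ variables the hexagonal and rhombohedral families are the only exceptions to uniqueness among the forms whose coefficients span a $\Q$-space of dimension greater than $(n-1)(n-2)/2$. Finally, for unrestricted forms with real algebraic coefficients, equality of the sets of representations is undecidable.
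\end{abstract}

\section{Introduction}

This article asks how much of a positive-definite quadratic form with real coefficients can be recovered from the numbers that it represents. For such a form $f$ in $n$ variables, put
\[
q_\Z(f):=\{f(x):0\ne x\in\Z^n\}.
\]
Multiplicities are not recorded. We write $f\sim g$ for equivalence over $\Z$.

When multiplicities are recorded, the class of $f$ is determined for $n\le3$ \cite{Schiemann}, and for generic $f$ in every dimension \cite{Wolpert}. There is a four-parameter family of exceptions for $n=4$ \cite{CS,CH}. Much less is known about the set $q_\Z(f)$ alone. By the theorem of Delone and Watson \cite{Delone,Watson} (see also \cite{FK}), two inequivalent positive-definite binary forms with the same representations are equivalent to $c(x_1^2-x_1x_2+x_2^2)$ and $c(x_1^2+3x_2^2)$ for some $c>0$.

This binary pair gives two families in every dimension $n\ge3$. For $c>0$ and any positive-definite form $h$ in $n-2$ variables, the two forms in each of the following pairs have the same representations (see Section~\ref{sec:large}):
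\begin{enumerate}[(i)]
\item $c(x_1^2-x_1x_2+x_2^2)+h(x_3,\dots,x_n)$ and\\
$c(x_1^2+3x_2^2)+h(x_3,\dots,x_n)$;
\item $c(x_1^2-x_1x_2+x_2^2)+h(x_1+x_2+3x_3,x_4,\dots,x_n)$ and\\
$c(x_1^2+3x_2^2)+h(x_1+3x_3,x_4,\dots,x_n)$.
\end{enumerate}
We call them the \emph{hexagonal} and \emph{rhombohedral} families. Membership is understood up to order, and up to equivalence of each form over $\Z$.

Kaplansky conjectured in 1997 that for $n=3$ all other pairs consist of multiples of regular forms. Oishi-Tomiyasu \cite{OT} replaced the regular forms by an explicit list obtained by computer, and Ju \cite{Ju} proved that several non-regular pairs in that list do have the same representations. Oishi-Tomiyasu also reduced the case of irrational ternary forms to a statement about simultaneous representations by two rational forms. She proved that a non-singular anisotropic pair of independent rational ternary forms is determined, up to equivalence over $\Q$ and a constant factor, by its simultaneous representations over $\Q$. Her proof uses quartic rings and is specific to three variables.

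In many variables one might expect no such result. The forms $x_1^2+\dots+x_4^2+dx_5^2$ $(d=1,2,\dots)$ all have the same representations. For two integral forms $A,B$, the map $x\mapsto(A(x),B(x))$ sends about $T^n$ vectors of size $T$ to only $O(T^4)$ pairs, so there seems to be just as much room for coincidences. We shall see that most irrational forms are nevertheless determined by their representations.

Write $f=\sum_{j=1}^r\xi_jQ_j$ with rational forms $Q_j$ and real numbers $\xi_j$ linearly independent over $\Q$. The $\Q$-span $W(f)$ of the $Q_j$ depends only on $f$. Its dimension $r(f)$ is the dimension of the $\Q$-span of the coefficients of $f$. The determinant is a homogeneous polynomial $D_f$ of degree $n$ on $W(f)$, which we call the \emph{determinant form} of $f$.

A \emph{summand} of $f$ is a non-zero subspace $U\subset\Q^n$ that has a complement in $\Q^n$ orthogonal to it with respect to $f$. Let $\mu(f)$ be the least $m$ with the following property: for every summand $U$, the real span of $W(f)|_U$ contains a singular positive-semidefinite form (possibly zero) whose kernel has dimension at most $m$. If the irreducible factors of $D_f$ have multiplicity at most $m$, then $\mu(f)\le m$. For $n\le5$, we have $\mu(f)\le2$ unless $f$ is a multiple of a rational form on some summand of dimension at least $3$. Both facts are in Lemma~\ref{lem:mu}.

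\begin{thm}\label{thm:Q}
Let $f$ and $g$ be positive-definite real quadratic forms in $n$ and $n'$ variables. Assume that $\mu(f)\le2$, as is the case if $D_f$ is cube-free. If $q_\Z(f)=q_\Z(g)$, or more generally if
\begin{equation}\label{eq:weak}
N^2q_\Z(f)\subset q_\Z(g)\quad\text{and}\quad N^2q_\Z(g)\subset q_\Z(f)
\end{equation}
for some integer $N\ge1$, then $n'=n$, and $f$ and $g$ are equivalent over $\Q$.
\end{thm}

Conversely, equivalence over $\Q$ clearly implies \eqref{eq:weak}. The bound $2$ is sharp for every $n\ge3$. Indeed, the forms
\[
x_1^2+2x_2^2+2x_3^2-2x_2x_3,\qquad x_1^2+2x_2^2+6x_3^2-2x_2x_3
\]
have class number one and represent exactly the positive integers not of the form $4^k(8l+5)$ \cite[No.~30]{OT}. Add $\xi_4x_4^2+\dots+\xi_nx_n^2$ to both, with $1,\xi_4,\dots,\xi_n$ positive and linearly independent over $\Q$. The resulting forms have $\mu=3$ and the same representations, but the ratio $11/3$ of their determinants is not a square.

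We next determine the classes over $\Z$. Let $\Aut_\Q(f)$ be the group of elements of $GL_n(\Q)$ that preserve $f$.

\begin{thm}\label{thm:Z}
Let $f$ be positive-definite with $\mu(f)\le2$, and assume that $G:=\Aut_\Q(f)$ is finite. Both assumptions hold if $D_f$ is square-free. For a positive-definite form $g$ in any number of variables, the following are equivalent:
\begin{enumerate}[(a)]
\item $q_\Z(f)=q_\Z(g)$;
\item $q_\Z(f)$ and $q_\Z(g)$ differ by finitely many elements;
\item $g$ is the form $f$ written in a basis of a lattice $L'\subset\Q^n$ such that
\[
\bigcup_{\gamma\in G}\gamma\Z^n=\bigcup_{\gamma\in G}\gamma L'.
\]
\end{enumerate}
If $|G|\le4$, and in particular if $D_f$ is irreducible over $\Q$, these conditions hold only when $g\sim f$.
\end{thm}

For example, let $A,B$ be rational $n$-ary forms such that $\det(tA-B)$ is irreducible of degree $n$, and let $\xi$ be any irrational number for which $A+\xi B$ is positive-definite. Then $A+\xi B$ is determined by its representations among all positive-definite forms in all dimensions. The case of equal multiplicities is included, so the theorem also gives an explicit condition under which the conclusion of Wolpert's theorem holds.

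The third result is a form of Kaplansky's conjecture in $n$ variables. Put
\[
r_n:=\tfrac12(n-1)(n-2)\quad(n=3\text{ or }n\ge6),\qquad r_4:=4,\quad r_5:=7.
\]

\begin{thm}\label{thm:K}
Let $f$ be a positive-definite form in $n\ge3$ variables with $r(f)>r_n$, and let $g$ be a positive-definite form with $q_\Z(g)=q_\Z(f)$. Then $g\sim f$, or $\{f,g\}$ belongs to the hexagonal or the rhombohedral family.
\end{thm}

The two families have $\frac12(n-1)(n-2)+1$ parameters. Thus no linear family of exceptions is larger, and for $n\ge6$ no other is as large. For $n=4$ the Conway--Sloane family is equally large. For $n=3$ the statement reduces to the assertion (*) of \cite{OT}. The theorem has the following consequence, which applies to rational forms as well.

\begin{cor}\label{cor:compact}
Let $\mathcal K$ be a compact set of pairs of positive-definite real forms in $n\ge3$ variables. Consider the pairs $(f,g)\in\mathcal K$ with $q_\Z(f)=q_\Z(g)$ and $f\not\sim g$ that belong to neither family. They lie in finitely many rational linear subspaces of dimension at most $r_n$.
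\end{cor}

We do not prove that the list of rational ternary pairs in \cite{OT} is complete. Our last result shows that in high dimension no effective classification can cover all forms.

\begin{thm}\label{thm:U}
There exist an integer $n$ and a real number field $F$ such that no algorithm decides whether two given positive-definite $n$-ary forms over $F$ have the same representations over $\Z$.
\end{thm}

The proof of Theorem~\ref{thm:Q} uses only values near the boundary of the cone spanned by the simultaneous representations of $Q_1,\dots,Q_r$. We choose a rational pencil whose least eigenvalue $\theta$ has multiplicity at most $2$. This eigenvalue and its conjugates define a unary or binary form over the totally real field $\Q(\theta)$. Such a form has isolated values with essentially unique representations, and multiplication by a unit moves them close to the boundary (Lemma~\ref{lem:isolated}). Adding a fixed vector to such a representation gives a value from which the two contributions can be recovered separately.

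The remaining variables then inherit the hypothesis, for a system enlarged by forms built from the cross terms. These new forms have rank at most $2$, which allows the induction to continue. The isolation of values by congruences is modeled on the classical construction of gaps between sums of two squares. Coverings by sublattices, as in Theorem~\ref{thm:Z}(c), also appear in the work of Fouvry and Koymans on binary forms of higher degree \cite{FK1}.

In geometric terms, the numbers $4\pi^2q_\Z(f)$ are the non-zero Laplace eigenvalues of a flat torus. Under the stated assumptions, the eigenvalues without their multiplicities determine the dimension of the torus and its commensurability class, or its isometry class. The weak hypothesis \eqref{eq:weak} is suited to the crystallographic problem behind \cite{OT}. It still holds when some values are missing from the observed set, as long as those taken on a sublattice of finite index remain.

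\section{Notation and symbols}

Vector spaces are finite-dimensional over $\Q$ unless stated otherwise, and $V_\R:=V\otimes\R$. A \emph{lattice} in $V$ is a finitely generated subgroup that spans $V$. A subset of $V$ is \emph{dense} if it is Zariski dense. The ring of integers of a number field $K$ is $\OO_K$.

A \emph{system} $(V,Q)$ is a space $V$ with a tuple $Q=(Q_1,\dots,Q_r)$ of rational quadratic forms, where $Q_1$ is positive-definite. The $Q_j$ need not be linearly independent. We write $\langle\,,\rangle$ for the symmetric bilinear form with $\langle x,x\rangle=Q_1(x)$, and $Q_j(x)=\langle x,S_jx\rangle$ with $S_j$ self-adjoint. The \emph{eigenvalues} of $\sum b_jQ_j$ are those of $\sum b_jS_j$.

Summands and $\mu(Q)$ are defined as in the introduction, with orthogonality taken for all the $Q_j$. Thus $\mu(Q)\le m$ if and only if, on each summand, some real combination of the $Q_j$ has a least eigenvalue of multiplicity at most $m$. This is an open condition on the combination, so the combination may be chosen rational.

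Two systems $(V,Q)$ and $(V',Q')$ with the same $r$ are \emph{matched} if for each lattice $L\subset V$ there is a lattice $L'\subset V'$ with $Q(L)\subset Q'(L')$, and conversely. By homogeneity it suffices to check one lattice on each side. An \emph{isometry} is a linear bijection $\varphi:V\to V'$ with $Q'\circ\varphi=Q$.

We pass from real forms to systems as in the appendix of \cite{OT}. Given positive-definite $f$ and $g$, let $\Xi\subset\R$ be the $\Q$-span of all their coefficients. Choose a basis $\lambda_1,\dots,\lambda_r$ of the dual of $\Xi$, with $\lambda_1$ so close to the inclusion $\Xi\to\R$ that $\lambda_1\circ f$ and $\lambda_1\circ g$ are positive-definite. Put $Q_j:=\lambda_j\circ f$ and $Q'_j:=\lambda_j\circ g$. Then
\begin{equation}\label{eq:dictionary}
f(x)=g(y)\iff Q(x)=Q'(y)
\end{equation}
for rational vectors $x,y$, and $\mu(Q)=\mu(f)$. If \eqref{eq:weak} holds, the two systems are matched.

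\section{Preliminaries for the main theorem}

\begin{lem}\label{lem:mu}
Let $f$ be a positive-definite real form in $n$ variables.
\begin{enumerate}[(a)]
\item If the irreducible factors of $D_f$ have multiplicity at most $m$, then $\mu(f)\le m$.
\item If $D_f$ is square-free, then $|\Aut_\Q(f)|\le2^n$. If $D_f$ is irreducible over $\Q$, then $\Aut_\Q(f)=\{\pm1\}$.
\item If $n\le5$ and $\mu(f)\ge3$, then $f$ is a multiple of a rational form on a summand of dimension at least $3$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a positive-definite $A\in W(f)$, and let $D_0$ be the product of the distinct irreducible factors of $D_f$. The polynomial $D_0(B-tA)$ in $(B,t)$ is square-free, and its leading coefficient in $t$ is a non-zero constant. Hence it has simple roots in $t$ for some $B\in W(f)$. In case (a), all eigenvalues of this $B$ relative to $A$ have multiplicity at most $m$, and the same is true on each summand.

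In case (b), these eigenvalues are simple. An automorphism preserves $A$ and $B$, so it acts by $\pm1$ on each eigenline. If it is not $\pm1$, its two eigenspaces are complementary summands, and $D_f$ factors over $\Q$.

In case (c), there is a summand on which the least eigenvalue of every $B\in W(f)$ has multiplicity at least $3$. Replacing $B$ by $-B$ gives the same for the greatest eigenvalue. In dimension at most $5$ the two eigenvalues must coincide, so $B$ is a multiple of $A$ on this summand.
\end{proof}

For the rest of this section, $K\subset\R$ is a totally real number field, $\sigma$ runs over its real embeddings, and $\id$ is the given one. By Dirichlet's unit theorem there is $\varepsilon\in\OO_K^\times$ with
\begin{equation}\label{eq:unit}
|\sigma\varepsilon|<1\quad\text{for all }\sigma\ne\id.
\end{equation}
For $K=\Q$ we take $\varepsilon=1$.

\begin{lem}\label{lem:field}
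Let $\nu,\nu'$ be totally positive-definite quadratic forms over $K$ that take the same values over $K$. If $\nu$ has dimension $1$ or $2$, then $\nu$ and $\nu'$ are isometric over $K$.
\end{lem}

\begin{proof}
After scaling, both forms represent $1$. They take the same values over each completion $K_\pp$, because the squares are open in $K_\pp^\times$. At almost all primes, a form of dimension at least $2$ represents all units, and a form of dimension at least $3$ represents all elements. So if $\nu$ is unary, then so is $\nu'$, and we are done.

Let $\nu=x^2+dy^2$, so that $-d$ is not a square. Apart from finitely many primes, $\nu$ fails to represent a uniformizer exactly at the primes inert in $K(\sqrt{-d})$, and there are infinitely many of these. Hence $\nu'$ is binary, say $\nu'=x^2+d'y^2$. The fields $K(\sqrt{-d})$ and $K(\sqrt{-d'})$ have the same inert primes with finitely many exceptions, so they are equal. Thus $d'/d$ is a square.
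\end{proof}

It matters in the next lemma that $\Phi$ is chosen before $\Lambda$ and $C$.

\begin{lem}\label{lem:isolated}
Let $\nu$ be a totally positive-definite quadratic form on a $K$-space $U$ of dimension $m\in\{1,2\}$. Let $\Lambda'\subset U$ be a lattice, and let $a\in U$, with $a\ne0$ if $m=2$. Then there is a finite set $\Phi$ of $K$-linear isometries of $\nu$ with the following property. For every lattice $\Lambda\subset U$ and every finite set $C\subset K$, the vectors $u\in a+\Lambda$ that satisfy
\begin{enumerate}[(a)]
\item $\sigma\nu(u)\le1$ for all $\sigma\ne\id$, and
\item if $v\in\Lambda'$ and $\nu(v)-\nu(u)\in C$, then $v\in\Phi u$,
\end{enumerate}
are dense in the $\Q$-space $U$.
\end{lem}

\begin{proof}
We may identify $U$ with a field $E$ so that $\nu$ is a constant multiple of a form $\Nm$. For $m=1$, we have $E=K$ and $\Nm x=x^2$. For $m=2$, $E$ is a totally imaginary quadratic extension of $K$ and $\Nm x=x\bar x$. By a prime element we mean a generator of a non-zero prime ideal of $\OO_E$. We shall take $u=a\pi$ with $\pi$ a prime element.

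If $m=1$, put $\Phi:=\{\pm1\}$. This does not depend on $a$, so we may move $a$ within $a+\Lambda$ and assume $a\ne0$. If $m=2$, choose an integer $d\ge1$ with $d\Lambda'\subset a\OO_E$, and let $\Phi$ consist of the maps
\[
ax\mapsto a\zeta x,\qquad ax\mapsto a\zeta\bar x\qquad(\zeta\in d^{-1}\OO_E,\ \zeta\bar\zeta=1).
\]
This set is finite, since all conjugates of such a $\zeta$ have absolute value $1$. In both cases, for any prime element $\pi$,
\begin{equation}\label{eq:prime}
v\in\Lambda',\quad \nu(v)=\nu(a\pi)\quad\Longrightarrow\quad v\in\Phi(a\pi).
\end{equation}
This is clear for $m=1$. For $m=2$, the integer $\eta:=dv/a$ satisfies $\eta\bar\eta=d^2\pi\bar\pi$. So $\pi$ or $\bar\pi$ divides $\eta$, which gives \eqref{eq:prime}.

Now let $\Lambda$ and $C$ be given. Choose an integer $M\ge1$ with $Ma\OO_E\subset\Lambda$. For each $c\in C\setminus\{0\}$ put $c':=c/\nu(a)$, and choose a prime $\pp_c\nmid2M$ of $K$ at which $c'$ is a unit. We require $-c'$ to be a square modulo $\pp_c$ if $m=1$, and $\pp_c$ to be inert in $E$ if $m=2$. There are infinitely many choices, so the $\pp_c$ can be taken distinct.

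Every non-zero value of $\Nm$ has even valuation at $\pp_c$. On the other hand, every unit of $K_{\pp_c}$ congruent to $-c'$ modulo $\pp_c$ is the value of $\Nm$ at a local unit. For $m=1$ this is Hensel's lemma, and for $m=2$ it is the surjectivity of the norm on units in an unramified extension. Hence there is an invertible class modulo $\pp_c^2\OO_E$ on which $\Nm x+c'$ has valuation exactly $1$.

By the Chinese remainder theorem, these classes and the class of $1$ modulo $M$ define an invertible class modulo $\mm:=M\prod_c\pp_c^2\OO_E$. Let $\Pi$ be the set of prime elements in it. For $\pi\in\Pi$ we have $a\pi\in a+\Lambda$, and
\[
\nu(a\pi)+c=\nu(a)(\Nm\pi+c')\notin\nu(U)\qquad(c\in C\setminus\{0\}).
\]
Together with \eqref{eq:prime}, this shows that $u=a\pi$ satisfies (b).

The set $\Pi$ is dense in $E$. Indeed, by the prime ideal theorem for ray classes \cite[Ch.~XV]{Lang}, $\gg T/\log T$ prime ideals of norm at most $T$ have a generator in $\Pi$. The units congruent to $1$ modulo $\mm$ have finite index in $\OO_E^\times$. So the generator can be chosen with all conjugates $O(T^{1/e})$, where $e:=[E:\Q]$. A fixed hypersurface contains only $O(T^{1-1/e})$ integers of this size.

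Finally, replace $\varepsilon$ by a power congruent to $1$ modulo $\mm$. For $\pi\in\Pi$ we have $\varepsilon^k\pi\in\Pi$, and by \eqref{eq:unit} the vector $a\varepsilon^k\pi$ satisfies (a) for all large $k$. Let $H$ be a polynomial that vanishes at all $u\in a+\Lambda$ satisfying (a) and (b). The sequence $H(a\varepsilon^k\pi)$ is a linear combination of geometric progressions with non-zero ratios. It vanishes for all large $k$, hence also for $k=0$. Thus $H$ vanishes on $a\Pi$, and $H=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:Q} and \ref{thm:Z}}

Both theorems rest on the following proposition.

\begin{prop}\label{prop:main}
Let $(V,Q)$ and $(V',Q')$ be matched systems with $\mu(Q)\le2$. There is a finite, possibly empty, union $Z$ of subspaces of $V$ of codimension at least $2$ with the following property. For each $a\in V\setminus Z$ and each lattice $L'\subset V'$, there is a finite set $\Phi$ of linear bijections $V\to V'$ such that, for every lattice $L\subset V$, the vectors $x\in a+L$ satisfying
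\begin{equation}\label{eq:rigid}
y\in L',\quad Q'(y)=Q(x)\quad\Longrightarrow\quad y\in\Phi x
\end{equation}
are dense in $V$.
\end{prop}

\begin{proof}
We use induction on $\dim V$, for all $r$ at once. If $V=0$, then $V'=0$, because $Q'_1$ is positive-definite. Let $V\ne0$.

\medskip\noindent
\emph{Step 1. The least eigenvalue.}
Put $A:=Q_1$. Choose a rational combination $B=\sum b_jQ_j$ whose least eigenvalue $\theta$ has multiplicity $m\le2$, and put $S:=\sum b_jS_j$. The conjugates of $\theta$ are eigenvalues of $S$. So $K:=\Q(\theta)$ is totally real, and $\sigma\theta>\theta$ for $\sigma\ne\id$.

Let $V_1$ be the kernel of the minimal polynomial of $\theta$ evaluated at $S$, and let $V_2$ be its orthogonal complement for $\langle\,,\rangle$. Both are stable under $S$. With $\theta$ acting as $S$, the space $V_1$ is a $K$-space of dimension $m$. Since $K$ acts by self-adjoint operators, there is a quadratic form $\nu:V_1\to K$ over $K$ with
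\[
\langle cu,u\rangle=\Tr_{K/\Q}(c\,\nu(u))\qquad(c\in K,\ u\in V_1).
\]
The number $\sigma\nu(u)$ is the squared length of the component of $u$ in the $\sigma\theta$-eigenspace of $S$. In particular, $\nu$ is totally positive-definite. Put $\delta:=B-\theta A$. For $u\in V_1$ and $z\in V_2$,
\begin{equation}\label{eq:split}
\begin{aligned}
A(u+z)&=\Tr_{K/\Q}\nu(u)+A(z),\\
\delta(u+z)&=\sum_{\sigma\ne\id}(\sigma\theta-\theta)\,\sigma\nu(u)+\delta(z),
\end{aligned}
\end{equation}
and $\delta$ is positive-definite on $(V_2)_\R$.

Put $A':=Q'_1$ and $B':=\sum b_jQ'_j$. Since $Q(V)=Q'(V')$, the quotients $B/A$ and $B'/A'$ have the same infimum. So $\theta$ is also the least eigenvalue of $B'$. We define $V'_1$, $V'_2$, $\nu'$ and $\delta'$ in the same way, and \eqref{eq:split} holds for them. Every lattice in $V'$ is contained in one of the form $L'_1\oplus L'_2$ with $L'_i\subset V'_i$. It suffices to treat such lattices, and we always take $L'$ in this form.

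\medskip\noindent
\emph{Step 2. The forms $\nu$ and $\nu'$ are isometric.}
Let $u\in V_1$. The vectors $\varepsilon^ku$ lie in one lattice. Hence there are a lattice $L'$ and vectors $v_k+z'_k\in L'_1\oplus L'_2$ with $Q'(v_k+z'_k)=Q(\varepsilon^ku)$. By \eqref{eq:unit} and \eqref{eq:split},
\[
\delta'(v_k+z'_k)=\delta(\varepsilon^ku)\longrightarrow0\qquad(k\to\infty).
\]
So $z'_k=0$ for large $k$, and $\sigma\nu'(v_k)\to0$ for $\sigma\ne\id$.

The elements $c_k:=\nu'(v_k)-\nu(\varepsilon^ku)$ lie in a fixed fractional ideal. They have trace zero for large $k$, and $\sigma c_k\to0$ for $\sigma\ne\id$. Therefore $c_k=0$ for large $k$, that is, $\nu(u)=\nu'(\varepsilon^{-k}v_k)$.

This argument did not use the bound on $m$, so it also applies with the systems exchanged. By Lemma~\ref{lem:field}, $\nu$ and $\nu'$ are isometric. From now on we identify $(V'_1,\nu')$ with $(V_1,\nu)$. The inner products of the two systems then agree on $V_1$.

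\medskip\noindent
\emph{Step 3. Separation of the two components.}
Let $p:V\to V_1$ and $p':V'\to V_1$ be the orthogonal projections. For $z\in V_2$ put
\[
Q^+(z):=\bigl(Q(z),\ \nu(pS_1z),\dots,\nu(pS_rz)\bigr)\in\Q^r\times K^r,
\]
and define $Q'^+$ on $V'_2$ in the same way. After choosing a basis of $K$ over $\Q$, these are systems.

Fix $L'$ and $a_1\in V_1$, with $a_1\ne0$ if $m=2$. Let $\Phi_1$ be the set given by Lemma~\ref{lem:isolated} for $a_1$ and $L'_1$. We claim the following.
\begin{quote}
$(\ast)$ For each lattice $L_1\subset V_1$ and each $z\in V_2$, there is a set $X(z)\subset a_1+L_1$, dense in $V_1$, with this property: if $u\in X(z)$, $v+z'\in L'_1\oplus L'_2$ and $Q'(v+z')=Q(u+z)$, then $v\in\Phi_1u$ and $Q'^+(z')=Q^+(z)$.
\end{quote}

Consider all solutions of $Q'(v+z')=Q(u+z)$ in which $v+z'\in L'$, and $u\in a_1+L_1$ satisfies Lemma~\ref{lem:isolated}(a). By \eqref{eq:split}, $\delta(u+z)$ is bounded independently of $u$. Hence $z'$ belongs to a finite set $Y$, and $\sigma\nu(v)$ is bounded for $\sigma\ne\id$. The element $\nu(v)-\nu(u)$ lies in a fixed fractional ideal, and its trace $A(z)-A'(z')$ is bounded. So all its conjugates are bounded, and it belongs to a finite set $C$ that does not depend on $u$.

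Take the dense set given by Lemma~\ref{lem:isolated} for $L_1$ and this $C$. For $(\varphi,z')\in\Phi_1\times Y$, consider the polynomial map
\[
H_{\varphi,z'}(t):=Q(t+z)-Q'(\varphi t+z')\qquad(t\in V_1).
\]
Remove from our dense set the zeros of all those maps that are not identically zero. What remains is still dense, and we call it $X(z)$.

Let $u$, $v$, $z'$ be as in $(\ast)$. By Lemma~\ref{lem:isolated}(b), $v=\varphi u$ for some $\varphi\in\Phi_1$. Then $H_{\varphi,z'}(u)=0$, so $H_{\varphi,z'}$ is identically zero. Its constant term gives $Q(z)=Q'(z')$. Its linear term gives
\[
\langle t,pS_jz\rangle=\langle\varphi t,p'S'_jz'\rangle\qquad(t\in V_1,\ 1\le j\le r).
\]
Thus $p'S'_jz'=\varphi(pS_jz)$. As $\varphi$ preserves $\nu$, this proves $(\ast)$.

\medskip\noindent
\emph{Step 4. The induction hypothesis applies to $Q^+$ and $Q'^+$.}
Let $L_2\subset V_2$ be a lattice. Choose a lattice $L_1\subset V_1$, a vector $0\ne a_1\in L_1$, and $L'$ with $Q(L_1\oplus L_2)\subset Q'(L')$. For $z\in L_2$, pick $u\in X(z)$ and represent $Q(u+z)$ by a vector of $L'$. By $(\ast)$, $Q^+(z)\in Q'^+(L'_2)$. After Step~2, the proof of $(\ast)$ is symmetric in the two systems, so the converse holds too. Hence $Q^+$ and $Q'^+$ are matched.

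To see that $\mu(Q^+)\le2$, let $U$ be a summand of $(V_2,Q^+)$, with orthogonal complement $U_0\subset V_2$. Suppose first that $pS_jU=0$ for all $j$. Then $U$ is orthogonal to $V_1\oplus U_0$ for every $Q_j$. So $U$ is a summand of $(V,Q)$, and the assumption $\mu(Q)\le2$ supplies the required form.

Suppose next that $pS_jU\ne0$ for some $j$. Regard $z\mapsto\nu(pS_jz)$ as a real form through $K\subset\R$. It is a real combination of the components of $Q^+$, and it is not zero on $U$. It equals the squared length of the component of $S_jz$ in the $\theta$-eigenspace of $S$. So it is positive-semidefinite of rank at most $m\le2$. The least eigenvalue of its negative on $U_\R$ is negative, and hence has multiplicity at most $2$.

\medskip\noindent
\emph{Step 5. Conclusion.}
Let $Z_2\subset V_2$ be given by the induction hypothesis. Put $Z:=V_1+Z_2$ if $m=1$, and $Z:=(V_1+Z_2)\cup V_2$ if $m=2$. In the latter case $V_2$ has codimension $2[K:\Q]\ge2$.

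Given $a=a_1+a_2\notin Z$ and $L'$, take $\Phi_1$ as in Step~3, and take $\Phi_2$ from the induction hypothesis for $a_2$ and $L'_2$. Put
\[
\Phi:=\{\varphi_1\oplus\varphi_2:\varphi_1\in\Phi_1,\ \varphi_2\in\Phi_2\}.
\]
Any lattice $L$ contains a lattice $L_1\oplus L_2$ with $L_i\subset V_i$. Let $X_2\subset a_2+L_2$ be the dense set given by induction. By $(\ast)$, each vector $u+z$ with $z\in X_2$ and $u\in X(z)$ satisfies \eqref{eq:rigid}. A polynomial that vanishes at all these vectors vanishes on $V_1+z$ for every $z\in X_2$, and so is zero.
\end{proof}

\begin{cor}\label{cor:isometry}
In the situation of Proposition~\ref{prop:main}, let $V\ne0$, and let $L$, $L'$ be lattices such that $Q(L)\setminus Q'(L')$ is finite. Then for each $a\in L\setminus Z$ there is an isometry $\varphi:V\to V'$ with $\varphi a\in L'$.
\end{cor}

\begin{proof}
Take $\Phi$ for $a$ and $L'$, and then a lattice $L_0\subset L$ with $\varphi L_0\subset L'$ for all $\varphi\in\Phi$. Only finitely many $x\in L$ have $Q(x)\notin Q'(L')$. So we can choose $x\in a+L_0$ that satisfies \eqref{eq:rigid}, has $Q(x)\in Q'(L')$, and is not a zero of any non-zero map $Q-Q'\circ\varphi$ with $\varphi\in\Phi$. Then some $\varphi\in\Phi$ has $\varphi x\in L'$ and $Q'(\varphi x)=Q(x)$. This $\varphi$ is an isometry, and $\varphi a\in\varphi x+\varphi L_0\subset L'$.
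\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
The systems attached to $f$ and $g$ are matched. Corollary~\ref{cor:isometry} with $L=N\Z^n$ and $L'=\Z^{n'}$ gives an isometry $\varphi:\Q^n\to\Q^{n'}$. By \eqref{eq:dictionary}, $g\circ\varphi=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
The assertions about $D_f$ follow from Lemma~\ref{lem:mu}. Clearly (c) implies (a), and (a) implies (b).

Assume (b). Then \eqref{eq:weak} holds for large $N$. By Theorem~\ref{thm:Q}, $g$ is the form $f$ on a lattice $L'\subset\Q^n$. Put $L:=\Z^n$. By Corollary~\ref{cor:isometry}, $L\setminus Z$ is contained in $\bigcup_{\gamma\in G}\gamma L'$. This union is invariant under translation by the lattice $L\cap\bigcap_{\gamma\in G}\gamma L'$, and no coset of a lattice lies in $Z$. So the union contains $L$. Exchanging $L$ and $L'$ gives (c).

Let $|G|\le4$. Since $-1\in G$, condition (c) writes $L$ as a union of at most two subgroups $L\cap\gamma L'$. A group is not a union of two proper subgroups, so $L\subset\gamma L'$ for some $\gamma\in G$. Likewise $L'\subset\gamma'L$ for some $\gamma'\in G$. The elements of $G$ have determinant $\pm1$, so $L=\gamma L'$ and $f\sim g$.
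\end{proof}

\section{Case of large $r(f)$ (proofs of Theorem \ref{thm:K} and Corollary \ref{cor:compact})}\label{sec:large}

We first check that the two families have the stated property. Let $v_1,v_2,v_3$ be unit vectors in the plane with sum zero, and put $\Lambda:=\Z v_1+\Z v_2$. Let $\rho:\Lambda\to\Z/3\Z$ send each $v_i$ to $1$. The rotation that permutes the $v_i$ cyclically preserves $\rho$. Some power of it moves any given vector of $\Lambda$ into
\[
\Z v_1+2\Lambda=\Z v_1+\Z(v_2-v_3).
\]
The squared length and $\rho$ are $x_1^2-x_1x_2+x_2^2$ and $x_1+x_2$ at $x_1v_1+x_2v_2$. They are $x_1^2+3x_2^2$ and $x_1$ at $x_1v_1+x_2(v_2-v_3)$. This proves the claim for both (i) and (ii).

\begin{lem}\label{lem:rank}
If $r(f)>\frac12(n-1)(n-2)$, then $\mu(f)\le2$.
\end{lem}

\begin{proof}
Suppose that $\mu(f)\ge3$. Then there is a summand $U$, with complement $U_0$, on which the least kernel dimension $m$ of a singular positive-semidefinite member of $W(f)_\R|_U$ is at least $3$. Let $\alpha$ be such a member, and let $H\subset U_\R$ be any subspace of codimension $m-1$.

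Let $\beta\in W(f)_\R|_U$ vanish on $H$. For each real $t$, the least eigenvalue of $\alpha+t\beta$ has multiplicity at least $m$, so its eigenspace contains a non-zero vector of $H$. Since $\alpha+t\beta=\alpha\ge0$ on $H$, this eigenvalue is non-negative. Thus $\alpha+t\beta\ge0$ for all $t$, and $\beta=0$.

It follows that restriction to $H\oplus(U_0)_\R$ is injective on $W(f)_\R$. This subspace has dimension at most $n-2$, so $r(f)\le\frac12(n-1)(n-2)$.
\end{proof}

\begin{lem}\label{lem:group}
Let $n\ge3$, $r(f)>r_n$ and $G:=\Aut_\Q(f)$. Then either $|G|\le4$, or there is an $f$-orthogonal and $G$-stable decomposition $\Q^n=U\oplus P$ with $\dim P=2$, such that $G$ acts on $U$ by $\pm1$.
\end{lem}

\begin{proof}
Let $\kappa$ be the codimension of the $G$-invariant forms in the space of all real $n$-ary quadratic forms. The members of $W(f)$ are invariant, so
\begin{equation}\label{eq:upper}
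\kappa\le2n-2,\qquad\text{and}\quad\kappa\le2n-3\ \text{ if } n=4,5.
\end{equation}
Write $\Q^n=U_1\oplus\dots\oplus U_s\oplus T$. Here the $U_i$ are the non-zero eigenspaces of the characters $G\to\{\pm1\}$, of dimensions $n_1\ge\dots\ge n_s$, and $T$ is their $G$-stable complement, of dimension $t$. This decomposition is orthogonal for all invariant forms.

Each irreducible constituent of $T_\R$ has dimension $d\ge2$. On $k$ copies of it, the invariant forms have dimension $k(k+1)/2$, $k^2$ or $k(2k-1)$, according as its type is real, complex or quaternionic. In the last case $d\ge4$. So this dimension is always at most $(kd)^2/4$, and the invariant forms on $T_\R$ have dimension at most $t^2/4$. Therefore
\[
\kappa\ge\sum_{i<j}n_in_j+t(n-t)+\tfrac14t(t+2).
\]

If $t=2$, this gives $\kappa\ge\sum_{i<j}n_in_j+2n-2$. Hence $s=1$, and we take $U=U_1$ and $P=T$. If $t=n=3$, then $T_\R$ is irreducible and $r(f)=1$, which is excluded. If $t\ge3$ and $n\ge4$, concavity in $t$ gives $\kappa\ge\min\{3n-\frac{21}4,\frac14n(n+2)\}$, contrary to \eqref{eq:upper}.

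It remains to treat $t=0$. If $s\le2$, then $|G|\le4$. If $s\ge3$ and $n_1=n-2$, we take $U=U_1$. Otherwise $s\ge3$ and $n_1\le n-3$. Then $\sum_{i<j}n_in_j$ equals $6$ for $n=4$. For $n\ge5$ it is at least $3n-7$, its value at the partition $(n-3,2,1)$. Both contradict \eqref{eq:upper}.
\end{proof}

The next lemma is a version of the Delone--Watson theorem with congruence conditions. For cyclic $\Gamma$ it corresponds to the case of a multiple root treated in \cite{OT}, and we likewise compare the smallest values.

\begin{lem}\label{lem:binary}
Let $\Lambda,\Lambda'$ be lattices in a Euclidean plane, and let $\rho,\rho'$ be homomorphisms from them to an abelian group $\Gamma$. Assume that
\[
\{(|v|^2,\rho(v)):v\in\Lambda\}=\{(|v|^2,\rho'(v)):v\in\Lambda'\}.
\]
Then one of the following holds:
\begin{enumerate}[(a)]
\item there is an isometry $\gamma:\Lambda\to\Lambda'$ with $\rho'\circ\gamma=\rho$;
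\item up to order, and in suitable bases, $(|\cdot|^2,\rho)$ and $(|\cdot|^2,\rho')$ are
\[
\bigl(c(x_1^2-x_1x_2+x_2^2),\ (x_1+x_2)w\bigr)\quad\text{and}\quad\bigl(c(x_1^2+3x_2^2),\ x_1w\bigr),
\]
where $c>0$, $w\in\Gamma$ and $3w=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $[a]:=\{a,-a\}$ for $a\in\Gamma$, and $R_t:=\{[\rho(v)]:|v|^2=t\}$. By assumption, $\rho'$ gives the same sets $R_t$. Choose a basis of $\Lambda$ with
\[
|x_1v_1+x_2v_2|^2=\lambda_1x_1^2-bx_1x_2+\lambda_2x_2^2,\qquad0\le b\le\lambda_1\le\lambda_2.
\]
Put $v_3:=-v_1-v_2$, $\lambda_3:=|v_3|^2=\lambda_1+\lambda_2-b$, and $a_i:=\rho(v_i)$.

Suppose that the lattices are not isometric. By the Delone--Watson theorem, we may assume that $\lambda_1=\lambda_2=\lambda_3=c$ and that $\Lambda'$ has an orthogonal basis $v'_1,v'_2$ with squared lengths $c,3c$. Put $w:=\rho'(v'_1)$. From $R_c$ we get $[a_i]=[w]$ for all $i$. Since $a_1+a_2+a_3=0$, either $w=0$ or the three signs agree. After changing the sign of $v'_1$ if necessary, $a_i=w$ and $3w=0$. Then $R_{3c}=\{[0]\}$, so $\rho'(v'_2)=0$, and (b) holds.

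We may now assume that $\Lambda'=\Lambda$, and we put $a'_i:=\rho'(v_i)$. We are free to compose $\rho'$ with isometries of $\Lambda$. If $[a_i]=[a'_i]$ for $i=1,2,3$, then $\rho'=\pm\rho$, because two of the three signs agree and any two of the $v_i$ form a basis. If $b=0$, agreement for $i=1,2$ is enough, as the signs of $v_1$ and $v_2$ can be changed separately. Up to sign, the vectors with $|v|^2\le\lambda_3$ are $v_2$, $v_3$, some multiples of $v_1$, and $v_1-v_2$ if $b=0$.

\emph{Case $\lambda_1=\lambda_2<\lambda_3$.} Exchanging $v_1$ and $v_2$ is an isometry, so by $R_{\lambda_1}$ we may assume that $[a_i]=[a'_i]$ for $i=1,2$. If $b>0$, then $R_{\lambda_3}$ gives $[a_3]=[a'_3]$.

\emph{Case $\lambda_1=\lambda_2=\lambda_3$.} All permutations of the $v_i$ are isometries. By $R_{\lambda_1}$ we are done, unless the two triples of classes are $[x],[x],[y]$ and $[y],[y],[x]$ up to order, with $[x]\ne[y]$. As the sums vanish, $y\in\{0,\pm2x\}$ and $x\in\{0,\pm2y\}$. Neither element is zero, so $[y]=[2x]$ and $[x]=[4x]$. Since $3x=0$ would give $[x]=[y]$, we have $5x=0$. The triples are thus $\pm(x,x,-2x)$ and $\pm(y,y,-2y)$. The vectors $v_i-v_j$ then give both $\{[0],[y]\}$ and $\{[0],[x]\}$ for $R_{3\lambda_1}$, a contradiction.

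\emph{Case $\lambda_1<\lambda_2$.} By $R_{\lambda_1}$ we may assume that $a'_1=a_1$. The multiples of $v_1$ contribute at most one class to each $R_t$, and it is the same for $\rho$ and $\rho'$. If $b<\lambda_1$, it follows from $R_{\lambda_2}$ that $[a_2]=[a'_2]$. If also $b>0$, then $R_{\lambda_3}$ gives $[a_3]=[a'_3]$.

So let $b=\lambda_1$. Exchanging $v_2$ and $v_3$ is now an isometry that fixes $v_1$. We are done if the sets $\{[a_2],[a_3]\}$ and $\{[a'_2],[a'_3]\}$ are equal. Otherwise $\lambda_2=k^2\lambda_1$ for an integer $k\ge2$, and one set is obtained from the other by adding $[ka_1]$. By symmetry we may assume that
\[
[a_2]=[a_3]=[a'_2]\ne[a'_3].
\]
Since $a_2+a_3=a'_2+a'_3$, the element $a'_2$ equals neither $a_2$ nor $a_3$. Hence, with $x:=a_2$, we have $a_3=x$, $a'_2=-x$, $a_1=-2x$ and $a'_3=3x$. The squared length $(k^2+2)\lambda_1$ occurs only at $\pm(v_2-v_1)$ and $\pm(v_3-v_1)$. There $\rho$ gives only the class $[3x]$, while $\rho'(v_2-v_1)=x$. So $[a'_3]=[x]=[a'_2]$, a contradiction.
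\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
By Lemma~\ref{lem:rank} and Theorem~\ref{thm:Q}, $g$ is the form $f$ on a lattice $L'\subset\Q^n$. Put $L:=\Z^n$. If $|G|\le4$, Theorem~\ref{thm:Z} applies. Otherwise take $U$ and $P$ from Lemma~\ref{lem:group}. For $u\in U$ put
\[
L_u:=\{v\in P:u+v\in L\},\qquad L'_u:=\{v\in P:u+v\in L'\}.
\]

We first show that $f$ takes the same non-zero values on $L_u$ and $L'_u$. Let $0\ne v\in L_u$. The affine space $v+U$ spans a hyperplane, so it lies in no subspace of codimension $2$. Hence $u+u_0+v\notin Z$ for some $u_0\in L\cap L'\cap U$. By Corollary~\ref{cor:isometry}, some $\gamma\in G$ maps this vector into $L'$. Replacing $\gamma$ by $-\gamma$ if necessary, we may assume that $\gamma$ is the identity on $U$. Then $\gamma v\in L'_u$ and $f(\gamma v)=f(v)$. The other inclusion follows by symmetry.

We next show that $L\cap U=L'\cap U$. Let $u\in L\cap U$. Then $L'_u$ is not empty, say $L'_u=v+L'_0$. For every integer $k$ we have $L_{ku}=L_0$. So the coset $L'_{ku}=kv+L'_0$ has the same non-zero values as $L_0$, and hence as $L'_0$. Thus the lattices $\Z v+L'_0$ and $L'_0$ have the same values.

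Suppose that $v\notin L'_0$. By the Delone--Watson theorem, $\Z v+L'_0$ is hexagonal, with minimum $c$ say, and $L'_0$ has index $2$ in it. Every vector of value $4c$ in a hexagonal lattice is twice a lattice vector, so it lies in $L'_0$. Then $v+L'_0$ misses the value $4c$, a contradiction. So $u\in L'$, and the converse holds by symmetry.

We conclude that $f(L_u)=f(L'_u)$ for all $u$. Put $M:=L\cap U=L'\cap U$, and let $\Lambda,\Lambda'$ be the projections of $L,L'$ to $P$. Define $\rho:\Lambda\to U/M$ by $\rho(v):=u+M$ whenever $u+v\in L$, and define $\rho'$ in the same way. Lemma~\ref{lem:binary} applies, with $f$ as the squared length on $P_\R$.

In case (a), $\id_U\oplus\gamma$ preserves $f$ and maps $L$ onto $L'$, so $f\sim g$. In case (b) with $w=0$, the pair is hexagonal. In case (b) with $w\ne0$, choose a basis $e_3,\dots,e_n$ of $M$ with $w=\frac13e_3+M$. Let $v_1,v_2$ and $v'_1,v'_2$ be the bases in (b). Then $L$ and $L'$ have the bases
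\[
v_1+\tfrac13e_3,\ v_2+\tfrac13e_3,\ e_3,\dots,e_n\qquad\text{and}\qquad v'_1+\tfrac13e_3,\ v'_2,\ e_3,\dots,e_n.
\]
This is the rhombohedral pair with $h(y_3,\dots,y_n)=f(\frac13y_3e_3+y_4e_4+\dots+y_ne_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
Choose $c\ge1$ such that all forms occurring in $\mathcal K$ lie between $c^{-1}|x|^2$ and $c|x|^2$. Consider the equations
\[
\prod_{\substack{y\in\Z^n\\|y|\le c|x|}}\bigl(f(x)-g(y)\bigr)=0,\qquad\prod_{\substack{y\in\Z^n\\|y|\le c|x|}}\bigl(g(x)-f(y)\bigr)=0\qquad(x\in\Z^n)
\]
in the coefficients of $(f,g)$. They hold for every pair in $\mathcal K$ with the same representations, and every positive-definite solution has the same representations. By Hilbert's basis theorem, their real solutions form a finite union of rational linear subspaces.

Let $H$ be one of these subspaces that meets $\mathcal K$ and has $\dim H>r_n$. Choose a positive-definite pair $(f,g)\in H$ that lies in no proper rational subspace of $H$. The coefficients of $f$ and $g$ together span a $\Q$-space of dimension $\dim H$. This is also the span of their common values, so $r(f)=\dim H$.

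By Theorem~\ref{thm:K}, the pair is equivalent, hexagonal or rhombohedral. Once the changes of basis are fixed, each of these conditions defines a rational linear subspace. That subspace contains $(f,g)$, and hence all of $H$. So $H$ contains none of the pairs in the corollary.
\end{proof}

\appendix
\section{Non-existence of an algorithm to compare the sets of representations}

We prove Theorem~\ref{thm:U}. Here a \emph{lattice} is a positive-definite lattice with an integral Gram matrix. We use three known results.
\begin{enumerate}[(1)]
\item There is an integral polynomial equation in a parameter $a$ and further unknowns such that the set $\mathcal A$ of integers $a$ for which it has an integral solution is not recursive \cite{Mat}.
\item Every set $\mathcal S$ of lattices of a fixed rank has a finite subset $\mathcal S_0$ such that each lattice representing all members of $\mathcal S_0$ represents all members of $\mathcal S$ \cite{KKO}.
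\item The decomposition of a lattice into orthogonal indecomposable sublattices is unique \cite[105:1]{OM}.
\end{enumerate}
The lattice $M$ below represents all lattices of a given rank except one class. Lattices with such finite exceptional sets were studied by Chan and Oh \cite{CO}.

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Introduce new unknowns for the intermediate products in (1). This replaces the equation by finitely many equations $\ell_1\ell_2=\ell_3$, where the $\ell_i$ are integral polynomials of degree at most $1$ in $a,x_1,\dots,x_s$. Form a block diagonal matrix with the blocks
\[
\begin{pmatrix}3\ell_1&1\\3\ell_3-1&\ell_2\end{pmatrix}\ \text{ for each equation},\qquad
\begin{pmatrix}1&x_i\\0&1\end{pmatrix}\ \text{ for }1\le i\le s,
\]
and add an identity block to make its size $k$ a multiple of $8$. A block of the first kind has determinant $1+3(\ell_1\ell_2-\ell_3)$. At an integral point, this equals $\pm1$ exactly when the equation holds.

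For a fixed integer $a$, homogenize the entries with a new variable $x_0$. We obtain an injective linear map $X_a$ from $\Z^{s+1}$ to the integral $k\times k$ matrices. If $\det X_a(x)=\pm1$, then $x_0=\pm1$. So the image of $X_a$ meets $GL_k(\Z)$ if and only if $a\in\mathcal A$.

Let $\Gamma$ be the indecomposable even unimodular lattice $D_k^+$, with a fixed basis. Let $\mathcal S$ be the set of lattices of rank $k$ not isometric to $\Gamma$, and let $M$ be the orthogonal sum of the members of $\mathcal S_0$. No indecomposable component of $M$ is isometric to $\Gamma$. A unimodular sublattice is always an orthogonal summand. Hence, by (3), the only sublattice of $M\perp\Gamma$ isometric to $\Gamma$ is the second summand.

Let $\mathcal T$ be the set of positive-semidefinite integral symmetric $k\times k$ matrices other than the Gram matrices of bases of $\Gamma$. Then $\mathcal T$ is exactly the set of Gram matrices of $k$-tuples in $M$. For non-singular matrices this follows from (2) and the preceding paragraph. A singular one is the Gram matrix of a tuple in a lattice of rank $j<k$, and the orthogonal sum of that lattice with $\Z^{k-j}$ belongs to $\mathcal S$.

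For $Y\in M^k$ and $x\in\Z^{s+1}$, consider the $k$-tuple in $M\perp\Gamma$ whose components are $Y$ and the columns of $X_a(x)$. Let $Q_a(Y,x)$ be its Gram matrix. The values with $x=0$ make up $\mathcal T$. A value lies outside $\mathcal T$ if and only if $Y=0$ and $X_a(x)\in GL_k(\Z)$. Thus the set of values of $Q_a$ is $\mathcal T$ if and only if $a\notin\mathcal A$.

Choose a real number field $F$ and a positive-definite symmetric matrix $\Omega$ over $F$ whose entries on and above the diagonal are linearly independent over $\Q$. Then $f_a:=\Tr(\Omega Q_a)$ is a positive-definite form over $F$, and its value determines the value of $Q_a$. Its number of variables does not depend on $a$, and it can be computed from $a$. Fix $a_0\notin\mathcal A$. Then $q_\Z(f_a)=q_\Z(f_{a_0})$ if and only if $a\notin\mathcal A$, and this cannot be decided.
\end{proof}

\end{document}
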